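\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QH}{\mathsf{QH}}
\newcommand{\QLC}{\mathsf{QLC}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bw}{\mathit{bw}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\title{Bounded Width with Increasing Domains:\\ Non-Finite Axiomatizability via Twisted Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
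Over constant domains, the first-order intuitionistic logic of Kripke frames of width at most $n$ is finitely axiomatizable for every $n$. Over increasing domains, the same is known for $n=1$. We prove that it fails for every $n\geq 2$. This is a case of a classification. Forbid any set of finite posets, none with a greatest element, from occurring in a frame. The resulting logic is finitely axiomatizable if and only if it is intuitionistic logic or the logic of linear frames. In all other cases, even infinitely many axioms do not suffice if the arity of their predicate letters is bounded. For bounded width, and for the other such classes closed under ordinal sums, we also rule out finitely many schemata with quantifier blocks of arbitrary length. The proofs use finite models whose obstruction to being based on a frame of the class cannot be detected with the individuals of any one world.
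\end{abstract}

\section{Introduction}

First-order intuitionistic logic ($\QH$) is the logic of Kripke models with increasing domains~\cite{Kri65}. Restricting the underlying frames to a class $\C$ gives an extension $\Log(\C)$ of $\QH$, and a basic problem is to axiomatize it. Finite axiomatizations are known for linear frames~\cite{Cor92}, directed frames~\cite{CorGhi89}, and frames of bounded height~\cite{Yok89}; see~\cite{GSS09} for an overview. Another standard restriction is bounded \emph{width}. A rooted frame has no antichain of $n+1$ points exactly when it validates
$$
\bw_n := \bigvee_{i=0}^{n}\Big(p_i\to\bigvee_{j\neq i}p_j\Big).
$$

Over \emph{constant} domains this restriction is well understood. Shimura~\cite{Shi93} proved that for every propositional subframe logic $\Lambda$, the extension of $\QH$ by $\Lambda$ and the constant domain axiom is Kripke complete. This covers each $\bw_n$. Without the constant domain axiom, Ghilardi~\cite{Ghi89,Ghi91} showed that many familiar propositional logics have incomplete first-order extensions. Describing the completions of incomplete logics has since been one of the main lines of research in the area~\cite{She24}. The logic of width $n$ is recursively enumerable, because its frames form an elementary class. To our knowledge, it was not known for any $n\geq2$ whether it is finitely axiomatizable. The closest negative results are due to Skvortsov. He found a finite tree whose logic is not finitely axiomatizable~\cite{Skv97}, and showed that the logic of all finite frames is not recursively axiomatizable~\cite{Skv05}.

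The difficulty can be seen on the following frame of width two, where each point lies below all points to its right:
$$
r \quad<\quad \{a,b\} \quad<\quad \{c_0,c_1\} \quad<\quad \{d_0,d_1\}.
$$
Suppose that an individual $\alpha$ appears at $a$, an individual $\beta$ appears at $b$, and the pair $(\alpha,\beta)$ receives exactly one colour at each $d_i$. It is impossible for $c_0$ to force that the two colours agree while $c_1$ forces that they differ. In $\QH$ one escapes this conclusion by unravelling the frame into a tree, but a bound on the width prevents unravelling. We thus obtain a sentence valid in width two. It is hard to derive, because the parameters of an axiom must exist at the world where the axiom is used, and no world below both $c_0$ and $c_1$ contains both $\alpha$ and $\beta$.

In this paper, we show that the logic of width $n$ is not finitely axiomatizable for any $n\geq2$. More generally, we decide finite axiomatizability for every class defined by forbidding finite posets without a greatest element (Corollary~\ref{cor:class}). Only $\QH$ and the logic of linear frames are finitely axiomatizable, and all the other logics require predicate letters of unbounded arity. One might hope to absorb the growing arities into finitely many schemata that quantify over tuples. For bounded width we show that this fails too (Theorem~\ref{thm:block}).

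Our counter-models belong to Ghilardi's functor semantics~\cite{Ghi89,Ghi91}, and we describe frames by a variant of subframe formulae~\cite{ChaZak97}. Two further ideas come from other areas. Hiding a global obstruction in a parity twist is familiar from Cai, F\"urer and Immerman~\cite{CFI92}. Combining a pigeonhole argument on colours with compactness goes back to Monk~\cite{Mon64}.

\medskip\noindent\textbf{Outline of Paper.} Section~\ref{sec:prelim} introduces logics, frames and functor models. Section~\ref{sec:valid} derives two families of valid sentences from the absence of a finite tree. Section~\ref{sec:twist} refutes these sentences in twisted models and proves the classification. Section~\ref{sec:block} treats schemata with quantifier blocks, and Section~\ref{sec:concl} concludes. Some routine proofs are given in the appendix.

\section{Logical Preliminaries}\label{sec:prelim}

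Formulae are built from atoms $P(\vec x)$ using $\bot,\top,\land,\lor,\to,\exists,\forall$. There are countably many predicate letters of each arity, including $0$, and there are no function symbols or equality. A formula is \emph{positive} if it does not contain $\bot$. A \emph{substitution instance} of a sentence is obtained by replacing each atom $P(\vec x)$ by a formula $\psi_P(\vec x,\vec y)$, avoiding variable capture. The variables $\vec y$ are its \emph{parameters}.

\begin{definition}[Logic]
A \emph{logic} is a set of formulae that contains $\QH$ and is closed under modus ponens, generalization and substitution. For a set $\Gamma$ of sentences, $\QH+\Gamma$ is the least logic containing $\Gamma$. We call $\Gamma$ an \emph{axiomatization} of this logic. It has \emph{bounded arity} if, for some $k$, all its letters have arity at most $k$.
\end{definition}

The logic $\QH+\Gamma$ is obtained from $\QH$ and the substitution instances of $\Gamma$ by modus ponens and generalization alone~\cite[Chapter~2]{GSS09}.

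All posets are non-empty. An \emph{embedding} preserves and reflects the order, and its image is a \emph{copy}. We write $P+Q$ for the disjoint union, $nP$ for the disjoint union of $n$ copies of $P$, and $P\oplus Q$ for the ordinal sum, in which $P$ lies below $Q$. The one-point poset is $\one$, and $A_n:=n\one$. We put $\up w:=\{u\mid w\leq u\}$.

\begin{definition}[Frame]
A \emph{frame} is a poset with a least element, its \emph{root}. A \emph{forest} is a poset in which the predecessors of each point form a chain, and a \emph{tree} is a forest with a root. For $b_1,\dots,b_h\geq1$, the \emph{uniform tree} $T(b_1,\dots,b_h)$ consists of the sequences $(i_1,\dots,i_j)$ with $0\leq j\leq h$ and $0\leq i_l<b_l$, ordered by extension.
\end{definition}

Every finite tree embeds into a uniform tree. The uniform trees other than $\one$ are exactly the trees $\one\oplus bX$ with $b\geq1$ and $X$ uniform.

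\begin{definition}[Functor Model]
A \emph{functor model} $M=(W,D,E,I)$ over a frame $W$ consists of:
\begin{itemize}
\item a non-empty set $D(w)$ for each $w\in W$;
\item a non-empty set $E(w,u)$ of maps $D(w)\to D(u)$ for all $w\leq u$, such that these sets are closed under composition and each $E(w,w)$ is a group of permutations;
\item a relation $I(w,P)$ on $D(w)$ for each letter $P$, such that every map in $E(w,u)$ sends $I(w,P)$ into $I(u,P)$.
\end{itemize}
It is a \emph{sheaf} if every $E(w,u)$ is a singleton. A sheaf whose maps are inclusions is a \emph{Kripke model}.
\end{definition}

\begin{definition}[Semantics]
Let $\vec c$ be a tuple from $D(w)$. Atoms and $\bot,\top,\land,\lor,\exists$ are evaluated at $w$ as in classical logic, and:
\begin{itemize}
\item $w\Vdash(\phi\to\psi)(\vec c)$ iff $u\Vdash\phi(g\vec c)$ implies $u\Vdash\psi(g\vec c)$, for all $u\geq w$ and $g\in E(w,u)$;
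\item $w\Vdash\forall x\,\phi(\vec c,x)$ iff $u\Vdash\phi(g\vec c,d)$ for all $u\geq w$, $g\in E(w,u)$ and $d\in D(u)$.
\end{itemize}
A formula \emph{holds at} $w$ if it is forced there by every tuple from $D(w)$. It is \emph{valid on} $W$ if it holds at every point of every Kripke model over $W$. The logic $\Log(\C)$ consists of the formulae valid on all frames in $\C$.
\end{definition}

As usual, forcing is preserved by the maps of a model. In particular, forcing at $w$ is invariant under $E(w,w)$.

A \emph{link} between models $M'$ and $M$ is a triple $(v,w,f)$, where $f\colon D'(v)\to D(w)$ is a surjection that preserves and reflects atoms. Let $Z$ be a set of links and $(v,w,f)\in Z$. Maps $g'\in E'(v,v')$ and $g\in E(w,w')$ \emph{match} if $f'g'=gf$ for some $(v',w',f')\in Z$. We call $Z$ a \emph{bisimulation} if, for each $(v,w,f)\in Z$, every map leaving $v$ matches a map leaving $w$ and conversely.

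\begin{definition}[Cover]
A \emph{cover} of $M$ at $w$ consists of a frame $F$, a monotone map $\pi\colon F\to W$ sending the root to $w$, and maps $e_{vv'}\in E(\pi v,\pi v')$ for $v\leq v'$, such that:
\begin{itemize}
\item the maps \emph{commute}: $e_{vv}$ is the identity and $e_{v'v''}e_{vv'}=e_{vv''}$;
\item every $g\in E(\pi v,u)$ equals $he_{vv'}$ for some $v'\geq v$ with $\pi v'=u$ and some $h\in E(u,u)$.
\end{itemize}
The \emph{sheaf of the cover} has the maps $e_{vv'}$, and has at $v$ the domain and relations of $\pi v$.
\end{definition}

\begin{lemma}[Transfer]\label{lem:transfer}\leavevmode
\begin{enumerate}
\item If $(v,w,f)$ belongs to a bisimulation, then $v\Vdash\phi(\vec c)$ iff $w\Vdash\phi(f\vec c)$.
\item A formula valid on $W$ holds throughout every sheaf over $W$.
\item In the sheaf of a cover, $v$ forces $\phi(\vec c)$ iff $\pi v$ does so in $M$. Hence, if $M$ has a cover at $w$ with frame $F$, every formula valid on $F$ holds at $w$.
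\item If all substitution instances of $\Gamma$ hold throughout $M$, so does $\QH+\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

We call $M$ \emph{thin} if $E(w,u)=\{he\mid h\in E(u,u)\}$ for every $e\in E(w,u)$. In a thin model, any commuting selection of maps $e_{uv}\in E(u,v)$ on $\up w$ is a cover at $w$ with frame $\up w$.

\begin{remark}\label{rem:ops}
We use two operations on models.
\begin{enumerate}
\item The model $M^\top$ over $W\oplus\one$ has a new greatest point $\infty$, with domain $\{*\}$, at which all atoms are true. Every positive formula holds at $\infty$, so the forcing of positive formulae at the old points is unchanged. A cover with frame $F$ extends to a cover with frame $F\oplus\one$.
\item Suppose that an element $*$ belongs to all domains and is fixed by all maps. A substitution instance of $\theta$ then determines a \emph{reinterpretation} of the model, with relations $J(u,P):=\{\vec c\mid u\Vdash\psi_P(\vec c,*,\dots,*)\}$. By induction, a point forces the instance with all parameters equal to $*$ iff it forces $\theta$ in the reinterpretation.
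\end{enumerate}
\end{remark}

\section{Sentences Valid in the Absence of a Tree}\label{sec:valid}

\begin{definition}[Admissible Class]
A class $\C$ of frames is \emph{admissible} if:
\begin{itemize}
\item it is \emph{hereditary}: every frame that embeds into a member is a member;
\item $W\oplus\one\in\C$ for every finite $W\in\C$;
\item it contains the fork $\one\oplus A_2$, but does not contain all finite trees.
\end{itemize}
We write $\C^\top$ for the finite members of $\C$ with a greatest element. A \emph{$\C$-logic} is a logic $\LL$ with $\Log(\C)\subseteq\LL\subseteq\Log(\C^\top)$.
\end{definition}

Throughout this section, $\C$ is a fixed admissible class.

\subsection{Common Upper Bounds}

We first find a forest that two incomparable points cannot both see without acquiring a common upper bound.

\begin{lemma}[Sharing]\label{lem:share}
There is a finite forest $K=K_0+K_1$ such that $\one\oplus K$ is a uniform tree in $\C$ and the following holds. Let $x,y$ be incomparable points of a frame in $\C$. Let $f,g$ be embeddings of $K$ strictly above $x$ and $y$, respectively. Then for each $i\in\{0,1\}$, either
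\begin{itemize}
\item[(a)] $f(K_i)\cup g(K_i)$ contains a common upper bound of $x$ and $y$, or
\item[(b)] a point of $g(K_i)$ is comparable with a point of $f(K_{1-i})$.
\end{itemize}
In both cases, $f(K)\cup g(K)$ contains a common upper bound of $x$ and $y$.
\end{lemma}

\begin{proof}
Call a uniform tree $X$ \emph{free} if $\one\oplus mX\in\C$ for all $m\geq1$. By heredity, some uniform tree is not free. Choose such a tree $Y$ of least height. Let $n$ be the largest number with $\one\oplus nY\in\C$, or $0$ if there is none. If a frame contains $m\geq2$ copies of $Y$ with no comparabilities between different copies, then its root lies in none of them, and so the frame contains $\one\oplus mY$.

Suppose that $n\geq2$. Put $K_0:=Y$ and $K_1:=(n-1)Y$. The set $f(K)$ consists of $n$ copies of $Y$, and $g(K_i)$ contains a copy of $Y$. By the choice of $n$, a point of $g(K_i)$ is comparable with a point of $f(K)$. If the latter lies in $f(K_{1-i})$, we have (b). Otherwise the larger of the two points gives (a).

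Suppose that $n\leq1$. Then $Y\neq\one$, since $\C$ contains the fork. Hence $Y=\one\oplus bX$ with $X$ free. Put $K_0:=bX$ and $K_1:=bX$. The sets $\{x\}\cup f(K_i)$ and $\{y\}\cup g(K_i)$ are copies of $Y$, so a point of one is comparable with a point of the other. The larger of these points is a common upper bound of $x$ and $y$. It differs from both, as they are incomparable. This gives (a).

For the last claim, in case (b) take the larger of the two comparable points.
\end{proof}

\begin{example}
For frames of width at most $n$, where $n\geq2$, the proof gives $Y=\one$ and $K=A_n$.
\end{example}

We fix such a forest $K$. Let $K'=K'_0+K'_1$ be a second copy of it, and define
$$
G:=\{r\}\oplus\{a,b\}\oplus K\oplus K',
$$
where $a$ and $b$ are incomparable. The frame $G$ need not belong to $\C$. The following notion gives a sufficient condition.

\begin{definition}[Rank]
Every point of a poset has \emph{rank at least $0$}. A point $x$ has \emph{rank at least $d+1$} if strictly above $x$ there is a copy of $K$ whose points all have rank at least $d$. The class $\C$ has \emph{bounded rank} if there is a largest $d$ such that some point of some member has rank at least $d$.
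\end{definition}

Rank at least $d+1$ implies rank at least $d$, and each of these properties passes from a point to its predecessors. By induction, a point $x$ of rank at least $d$ already has that property in a finite subposet with root $x$.

\begin{lemma}\label{lem:rank}
If $\C$ does not have bounded rank, then $G\in\C$.
\end{lemma}

\begin{proof}
In a frame of $\C$, two points of rank at least $d+1$ have a common upper bound of rank at least $d$. This is immediate if they are comparable, and follows from Lemma~\ref{lem:share} otherwise. Hence, with $s:=|K|$, any $s$ points of rank at least $d+s$ have a common upper bound of rank at least $d$. So strictly above a point of rank at least $d+s+1$ there is a copy of $K$ that has an upper bound of rank at least $d$. Applying this three times, starting at rank at least $3(s+1)$, we obtain a copy of $\one\oplus K\oplus K\oplus K$. The frame $G$ embeds into it.
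\end{proof}

\subsection{Two Families of Valid Sentences}

For a finite frame $F$, take nullary letters $p_t$ for $t\in F$, and put
$$
q_t:=\bigwedge_{s\,:\,t\not\leq s}p_s,
\qquad
\delta_F:=\bigwedge_{t\leq s}\big((q_s\to p_s)\to p_t\big).
$$
A point of a Kripke model has \emph{type} $t$ if it forces $q_t$ but not $p_t$. If $t$ is the root, then $q_t=\top$. The \emph{standard valuation} on $F$ makes $p_t$ true at $u$ iff $u\not\leq t$. Under it, $u\Vdash q_t$ iff $t\leq u$, and $u\Vdash q_s\to p_s$ iff $u\not\leq s$. Thus $\delta_F$ holds everywhere.

\begin{lemma}[Types]\label{lem:types}
In a Kripke model, let $x\Vdash\delta_F$, and let $x$ have type $t$.
\begin{enumerate}
\item If $y\geq x$ has type $s$, then $t\leq s$.
\item If $t\leq s$, then some $y\geq x$ has type $s$.
\item If a subposet $S$ of $F$ is a forest lying strictly above $t$, then $S$ embeds strictly above $x$ so that the image of each $s$ has type $s$.
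\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\not\leq s$, then $x$ forces $p_s$, and so does $y$. (2) By $\delta_F$, we have $x\nVdash q_s\to p_s$. (3) Using (2), place the minimal points of $S$ above $x$, and place every other point above the image of its immediate predecessor in $S$. This map preserves the order. By (1), it reflects the order and misses $x$.
\end{proof}

The lemma applies equally when each $p_t$ is replaced by an atom $P_t(\vec c)$ with $\vec c$ in $D(x)$. We write $\delta_F(\vec x)$ for the result of replacing each $p_t$ by $P_t(\vec x)$.

The first family is defined when $\C$ has bounded rank. Let $d$ be the largest rank, and choose a finite $F_0\in\C$ whose root $r_0$ has rank at least $d$. Write $T:=\one\oplus K=T(b_1,\dots,b_h)$, with root $\epsilon$, and put
$$
F:=F_0\oplus\{v_0<\dots<v_h\}.
$$
Then $F\in\C$, by repeatedly adding a greatest point. With $m$-ary letters $P_t$ for $t\in T$, define
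$$
\Phi_m:=\Big[\delta_F\land\Big(q_{v_0}\to\exists\vec x\,\big(\delta_T(\vec x)\land(P_\epsilon(\vec x)\to p_{v_0})\big)\Big)\Big]\to p_{r_0}.
$$

\begin{lemma}\label{lem:phi}
If $\C$ has bounded rank, then $\Phi_m\in\Log(\C)$ for every $m$.
\end{lemma}

\begin{proof}
Suppose that a point $x$ of a Kripke model over a frame in $\C$ forces the antecedent but not $p_{r_0}$. Then $x$ has type $r_0$. A point $y\geq x$ of type $v_0$ has a tuple $\vec c$ with $y\Vdash\delta_T(\vec c)$ and $y\nVdash P_\epsilon(\vec c)$. By Lemma~\ref{lem:types}(3), applied to $T$, there is a copy of $K$ strictly above $y$. So $y$ has rank at least $1$.

We claim that if $t$ has rank at least $j$ in $F_0$, then every $y\geq x$ of type $t$ has rank at least $j+1$. For $j=0$, the point $y$ lies below a point of type $v_0$. The inductive step follows by applying Lemma~\ref{lem:types}(3) to the copy of $K$ that witnesses the rank of $t$. Hence $x$ has rank at least $d+1$, a contradiction.
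\end{proof}

The second family expresses the colouring argument from the introduction. It uses the letters $p_t$ for $t\in G$, two $m$-ary letters $P_a,P_b$, and $2m$-ary letters $Q_0,\dots,Q_{N-1}$, where $N\geq2$. Put
$$
\kappa_i:=\bigvee_{t\in K_i}q_t,\qquad
\kappa'_i:=\bigvee_{t\in K'_i}q_t,\qquad
\chi_{ij}:=(\kappa'_0\to Q_i(\vec x,\vec y))\land(\kappa'_1\to Q_j(\vec x,\vec y)).
$$
The sentence $\Psi_{m,N}$ says that the conjunction of the following sentences implies $p_r$:
\begin{align}
&\delta_G\land(q_a\to\exists\vec x\,P_a(\vec x))\land(q_b\to\exists\vec y\,P_b(\vec y)),\label{h1}\\
&\forall\vec x\vec y\,\big(\kappa_0\land P_a(\vec x)\land P_b(\vec y)\to\textstyle\bigvee_{i}\chi_{ii}\big),\label{h2}\\
&\forall\vec x\vec y\,\big(\kappa_1\land P_a(\vec x)\land P_b(\vec y)\to\textstyle\bigvee_{i\neq j}\chi_{ij}\big),\label{h3}\\
&\forall\vec x\vec y\,\textstyle\bigwedge_{i\neq j}\big(Q_i(\vec x,\vec y)\land Q_j(\vec x,\vec y)\to\bigwedge_{t\in K'}p_t\big).\label{h4}
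\end{align}

\begin{lemma}\label{lem:psi}
$\Psi_{m,N}\in\Log(\C)$ for all $m\geq1$ and $N\geq2$.
\end{lemma}

\begin{proof}
Suppose that $x$ forces (\ref{h1})--(\ref{h4}) but not $p_r$, in a Kripke model over a frame in $\C$. Above $x$ there are points $x_a,x_b$ of types $a,b$, with tuples satisfying $x_a\Vdash P_a(\vec\alpha)$ and $x_b\Vdash P_b(\vec\beta)$. These points are incomparable by Lemma~\ref{lem:types}(1). Embed $K$ above each of them by Lemma~\ref{lem:types}(3). The types exclude case (b) of Lemma~\ref{lem:share}. Hence $x_a$ and $x_b$ have common upper bounds $y_0,y_1$ with types in $K_0,K_1$, respectively. These are again incomparable, so by the same argument they have common upper bounds $z_0,z_1$ with types in $K'_0,K'_1$.

Both tuples exist at $y_0$ and at $y_1$. By (\ref{h4}), each of $z_0,z_1$ forces $Q_i(\vec\alpha,\vec\beta)$ for at most one $i$. By (\ref{h2}) at $y_0$, these two indices exist and are equal. By (\ref{h3}) at $y_1$, they differ.
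\end{proof}

\section{Twisted Models and the Classification}\label{sec:twist}

We now refute $\Phi_m$ and $\Psi_{m,2}$ in models of all the valid axioms of small arity. The point is that short tuples cannot distinguish an alternating group from the full symmetric group.

\subsection{Alternating Models}

Fix $k$. Let $\Omega$ be a finite set, partitioned into \emph{sorts} of size $k+2$, and let $*\notin\Omega$. Let $S$ be the group of permutations of $\Omega\cup\{*\}$ that preserve every sort. Let $S_0$ be the normal subgroup of those that are even on every sort.

\begin{definition}[$k$-Alternating Model]
A functor model is \emph{$k$-alternating} if, for some such $\Omega$:
\begin{itemize}
\item each $D(w)$ is the union of $\{*\}$ and some sorts, and $D(w)\subseteq D(u)$ for $w\leq u$;
\item every map of the model is a restriction of a member of $S$;
\item each $E(w,w)$ contains the restrictions of all members of $S_0$.
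\end{itemize}
\end{definition}

\begin{lemma}\label{lem:alt}
Let $M$ be $k$-alternating over $W$. Let $\theta$ be a sentence valid on $W\oplus\one$ whose letters have arity at most $k$. Then every substitution instance of $\theta$ holds at each point of $M^\top$ with domain $\{*\}$.
\end{lemma}

\begin{proof}
At such a point all parameters equal $*$. It therefore suffices to show that $\theta$ holds throughout the reinterpretation of Remark~\ref{rem:ops}, with relations $J$. We consider only the letters of $\theta$.

Each $J(u,P)$ is invariant under $S_0$. Every $\sigma\in S$ agrees with a member of $S_0$ on any given tuple of length at most $k$: in each sort on which $\sigma$ is odd, precompose it with a transposition of two elements outside the tuple. Hence $J(u,P)$ is invariant under $S$.

Now keep the domains and the relations $J$, but take as maps only the inclusions and the constant maps to $\infty$. These preserve $J$ by $S$-invariance, so we obtain a sheaf over $W\oplus\one$. The links $(u,u,\sigma|_{D(u)})$ with $\sigma\in S$ form a bisimulation between this sheaf and the reinterpretation. Indeed, from the link given by $\sigma$, an inclusion matches the restriction of $\tau\in S$ through the link given by $\tau\sigma$. Maps to $\infty$ always match. The claim follows from Lemma~\ref{lem:transfer}(1) and (2).
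\end{proof}

\begin{definition}[$k$-Witness]
A \emph{$k$-witness} for an admissible class $\C$ is a $k$-alternating model over a finite frame in $\C$ such that:
\begin{itemize}
\item at each $w$ with $D(w)\neq\{*\}$ it has a cover whose frame is a finite member of $\C$;
\item it refutes a positive sentence of $\Log(\C)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
If $\C$ has a $k$-witness, then no $\C$-logic has an axiomatization whose letters all have arity at most $k$.
\end{lemma}

\begin{proof}
Let $M$ be the witness, and suppose that $\Gamma$ is such an axiomatization of a $\C$-logic $\LL$. The members of $\Gamma$ and their substitution instances are valid on all frames in $\C^\top$. So the instances hold in $M^\top$ at points with domain $\{*\}$ by Lemma~\ref{lem:alt}, and at all other points by Lemma~\ref{lem:transfer}(3). By Lemma~\ref{lem:transfer}(4), all of $\LL$ holds in $M^\top$. But $M^\top$ refutes a positive sentence of $\Log(\C)\subseteq\LL$.
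\end{proof}

\subsection{Constructing Witnesses}

Our first construction hides the branching of a tree in the maps along a chain.

\begin{lemma}\label{lem:wit1}
If $\C$ is admissible and has bounded rank, then it has a $k$-witness for every $k$.
\end{lemma}

\begin{proof}
We use the frames $F=F_0\oplus\{v_0<\dots<v_h\}$ and $T=T(b_1,\dots,b_h)$ from the definition of $\Phi_m$. For $1\leq j\leq h$ and $0\leq i<b_j$, take a sort $\Omega_{j,i}$ and a transposition $\tau_{j,i}$ within it. For $u=(i_1,\dots,i_j)\in T$, put $\tau_u:=\tau_{1,i_1}\cdots\tau_{j,i_j}$ and $|u|:=j$. The permutations $\tau_u$ commute, are their own inverses, and lie in distinct cosets of $S_0$.

Give the points of $F_0$ the domain $\{*\}$, and let inclusions be the only maps leaving them. Put $D(v_j):=\Omega\cup\{*\}$ and, for $j\leq j'$,
$$
E(v_j,v_{j'}):=\bigcup\{S_0\tau_{u'}\tau_u\mid u\leq u',\ |u|=j,\ |u'|=j'\}.
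$$
The product $\tau_{u'}\tau_u$ consists of one transposition for each of the levels $j+1,\dots,j'$. As $T$ is uniform, every such product arises even when $u$ is fixed. Hence these sets are closed under composition, and $E(v_j,v_j)=S_0$. For the same reason, each $u\in T$ gives a cover at $v_{|u|}$ with frame $\up u\in\C$, where $\pi u':=v_{|u'|}$ and $e_{u'u''}:=\tau_{u''}\tau_{u'}$.

Let $m:=|\Omega|$, and let $\vec c$ enumerate $\Omega$. Use the standard valuation on $F$ for the nullary letters. For $t\in T$, let $P_t$ be empty on $F_0$, and put
$$
I(v_j,P_t):=\{\sigma\vec c\mid\sigma\in S_0\tau_u\text{ for some }u\not\leq t\text{ with }|u|=j\}.
$$
The maps preserve these relations, since they replace $u$ by an extension of $u$. We have thus defined a $k$-alternating model.

In the sheaf of the cover at $v_0$, the tuple $\vec c$ is carried to $\tau_u\vec c$ at the node $u$, and there it satisfies $P_t$ iff $u\not\leq t$. This is the standard valuation on $T$. Also, $p_{v_0}$ holds at every node except the root. By Lemma~\ref{lem:transfer}(3),
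$$
v_0\Vdash\delta_T(\vec c)\land(P_\epsilon(\vec c)\to p_{v_0}).
$$
Since $q_{v_0}$ holds only on $\up v_0$, the root $r_0$ forces the antecedent of $\Phi_m$. It does not force $p_{r_0}$. The sentence $\Phi_m$ is positive and belongs to $\Log(\C)$ by Lemma~\ref{lem:phi}.
\end{proof}

The second construction places a twist between $K_1$ and $K'_1$. For $w\leq u$ in $K\cup K'$, define
$$
\tw(w,u):=\begin{cases}1&\text{if }w\in K_1\text{ and }u\in K'_1,\\0&\text{otherwise.}\end{cases}
$$
There are no comparabilities between $K_0$ and $K_1$, or between $K'_0$ and $K'_1$. Therefore $\tw(w,v)=\tw(w,u)+\tw(u,v)$ whenever $w\leq u\leq v$.

\begin{lemma}\label{lem:wit2}
If $\C$ is admissible and $G\in\C$, then $\C$ has a $k$-witness for every $k$.
\end{lemma}

\begin{proof}
Take two sorts $\Omega_a,\Omega_b$, with transpositions $\tau_a,\tau_b$ within them. Let $D(w)$ consist of $*$, together with $\Omega_a$ if $a\leq w$ and $\Omega_b$ if $b\leq w$. The \emph{parity} of $\sigma\in S$ is its parity on the whole of $\Omega$. For $w\leq u$ in $K\cup K'$, let $E(w,u)$ consist of the members of $S$ of parity $\tw(w,u)$. For $w\in\{r,a,b\}$, let $E(w,u)$ consist of the restrictions to $D(w)$ of all members of $S$. These sets are closed under composition.

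The resulting structure is thin. The only case to check is a map from $a$ or $b$ into $K\cup K'$. The permutations $\sigma$ and $\sigma\tau_b$ agree on $D(a)$, and one of them is even. So every such map from $a$ is the inclusion followed by an even permutation, and likewise for $b$.

On $\up a$, select the inclusions leaving $a$, and select $\tau_b^{\tw(w,u)}$ for $w\leq u$ in $K\cup K'$. These maps commute, because $\tau_b$ fixes $D(a)$. On $\up b$, use $\tau_a$ instead. Thus each $w\neq r$ has a cover with frame $\up w\in\C$.

Use the standard valuation on $G$. Let $P_a$ hold exactly of the enumerations of $\Omega_a$ at points of $\up a$, and define $P_b$ similarly. Fix enumerations $\vec\alpha,\vec\beta$ of the two sorts. For $i\in\{0,1\}$, let $Q_i$ be empty outside $K'$. On $K'$, let it hold exactly of the tuples $\sigma(\vec\alpha,\vec\beta)$ with $\sigma$ of parity $i$. The maps within $K'$ are even, so all relations are preserved. The model is $k$-alternating.

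We check that $r$ refutes $\Psi_{k+2,2}$. Sentences (\ref{h1}) and (\ref{h4}) clearly hold. The formula $\kappa_i$ holds exactly on $K_i\cup K'$, and $\kappa'_i$ holds exactly on $K'_i$. A tuple satisfying $P_a\land P_b$ is $\sigma(\vec\alpha,\vec\beta)$ for a unique $\sigma\in S$, say of parity $j$. On $K_0$ it satisfies $\chi_{jj}$, and on $K_1$ it satisfies $\chi_{j,1-j}$. On $K'_0$ it satisfies $\chi_{ji}$ for every $i$, and on $K'_1$ it satisfies $\chi_{ij}$ for every $i$. So (\ref{h2}) and (\ref{h3}) hold, while $r\nVdash p_r$. The sentence $\Psi_{k+2,2}$ is positive and belongs to $\Log(\C)$ by Lemma~\ref{lem:psi}.
\end{proof}

\subsection{Non-Finite Axiomatizability}

\begin{theorem}[Unbounded Arity]\label{thm:main}
If $\C$ is admissible, then no $\C$-logic has an axiomatization of bounded arity. In particular, no $\C$-logic is finitely axiomatizable.
\end{theorem}

\begin{proof}
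By Lemma~\ref{lem:rank}, either $\C$ has bounded rank or $G\in\C$. Lemma~\ref{lem:wit1} or Lemma~\ref{lem:wit2} then gives a $k$-witness for every $k$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

For the classification we need two published facts. First, $\QH$ is the logic of all trees~\cite{Kri65}. Second, $\QLC:=\QH+\{(p\to q)\lor(q\to p)\}$ is the logic of all linear frames~\cite{Cor92}.

\begin{corollary}[Classification]\label{cor:class}
Let $\mathcal P$ be a set of finite posets, none with a greatest element. Let $\C$ be the class of frames containing no copy of a member of $\mathcal P$. Exactly one of the following holds:
\begin{enumerate}
\item no member of $\mathcal P$ is a forest, and $\Log(\C)=\QH$;
\item $\one\oplus A_2\notin\C$, and $\Log(\C)=\QLC$;
\item $\Log(\C)$ has no axiomatization of bounded arity.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\C$ is hereditary and contains all linear frames. It is closed under adding a greatest point, since a subposet containing that point has a greatest element. If $\mathcal P$ contains no forest, then $\C$ contains all trees, and (1) holds. If the fork is not in $\C$, then $\C$ is the class of linear frames, and (2) holds. Otherwise $\C$ contains the fork and omits the tree $\one\oplus P$ for a forest $P\in\mathcal P$. It is then admissible, and Theorem~\ref{thm:main} gives (3). The cases are exclusive because $\QH$ and $\QLC$ are distinct finitely axiomatizable logics.
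\end{proof}

\begin{corollary}[Bounded Width]
The logic of frames of width at most $n$ is finitely axiomatizable iff $n=1$. The same holds for directed frames of width at most $n$.
\end{corollary}

\begin{proof}
For $n=1$ both logics are $\QLC$. For $n\geq2$, the class $\C$ of frames of width at most $n$ is admissible, and both are $\C$-logics.
\end{proof}

\begin{remark}
Let $\Lambda$ be a consistent propositional subframe logic whose frames are closed under adding a greatest point. Its frames form a hereditary class, and it is complete for them~\cite{ChaZak97}. This class is admissible unless $\Lambda$ is intuitionistic or G\"odel--Dummett logic. So, with these two exceptions, the first-order logic of its frames is not finitely axiomatizable. Over constant domains, by contrast, adding one axiom to $\Lambda$ always suffices~\cite{Shi93}.
\end{remark}

\section{Schemata with Quantifier Blocks}\label{sec:block}

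The sentences $\Psi_{m,2}$ differ only in the length of their tuples. It is natural to count them as one schema, and to ask whether finitely many schemata of this kind suffice.

\begin{definition}[Block Axiomatization]
For a sentence $\theta$ and $l\geq1$, obtain $\theta^{(l)}$ by replacing each variable by a block of $l$ variables, and each $s$-ary letter by an $sl$-ary letter. A logic is \emph{finitely block axiomatizable} if it equals $\QH+\{\theta^{(l)}\mid\theta\in\Gamma,\ l\geq1\}$ for a finite set $\Gamma$.
\end{definition}

A point forces $\theta^{(l)}$ iff it forces $\theta$ in the \emph{$l$-th power} of the model, which has domains $D(w)^l$ and maps acting coordinatewise. Hence every logic $\Log(\C)$ contains $\theta^{(l)}$ whenever it contains $\theta$.

\subsection{Models with Many Colours}

Fix an admissible class $\C$, with the frame $G$ of Section~\ref{sec:valid}. For $N\geq1$ we define a model $M_N$ over $G$ in which colours are Hamming distances. Put $U:=\Z_2^N\times\Z_2^N$ and $V:=U\times\Z_2$. The domains are
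\begin{gather*}
D(r):=\{*\},\qquad D(a):=\{*,\alpha\},\qquad D(b):=\{*,\beta\},\\
D(w):=\{*\}\cup\{\alpha_x,\beta_x\mid x\in U\}\quad(w\in K),\\
D(w):=\{*\}\cup\{\alpha_x,\beta_x\mid x\in V\}\quad(w\in K').
\end{gather*}
All maps fix $*$. Let $H$ be the group of translations of $U$. Let $H'$ be the group generated by the translations and coordinate permutations of $V$. Both act on subscripts. Define maps $f_0,f_1$ from the domain of $K$ to that of $K'$ by
\begin{align*}
f_0(\alpha_{(x,z)})&:=\alpha_{(x,0,0)},&f_0(\beta_{(x,z)})&:=\beta_{(x,0,0)},\\
f_1(\alpha_{(x,z)})&:=\alpha_{(x,z,0)},&f_1(\beta_{(x,z)})&:=\beta_{(x,z,1)}.
\end{align*}
Put $E(w,u):=H$ within $K$, $E(w,u):=H'$ within $K'$, and $E(w,u):=H'f_{\tw(w,u)}$ from $K$ to $K'$. The maps from $a$ into $K\cup K'$ are all those sending $\alpha$ to some $\alpha_x$, and similarly for $b$ and $\beta$. The remaining maps are inclusions. These sets are closed under composition because $f_iH\subseteq H'f_i$.

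Use the standard valuation on $G$. Let $P_a$ hold of $\alpha$ and the $\alpha_x$, and let $P_b$ hold of $\beta$ and the $\beta_x$. For $0\leq i\leq 2N+1$, let $Q_i$ be empty outside $K'$. On $K'$, let it hold of the pairs $(\alpha_x,\beta_y)$ with Hamming distance $d(x,y)=i$. The maps preserve these relations.

\begin{lemma}\label{lem:hamming}
The model $M_N$ is thin, has a cover with frame $\up w$ at each $w\neq r$, and refutes $\Psi_{1,2N+2}$.
\end{lemma}

\begin{proof}
Thinness follows from the definition and the transitivity of translations. On $\up a$, select the maps $\alpha\mapsto\alpha_0$, the identities within $K$ and within $K'$, and the maps $f_{\tw(w,u)}$. These commute. On $\up b$, select $\beta\mapsto\beta_0$ instead, and follow $f_1$ by the translation by $(0,0,1)$. These commute too, which gives the covers.

Consider a pair $(\alpha_{(x,z)},\beta_{(y,z')})$ at a point of $K$. Put $i:=d(x,y)$ and $j:=i+d(z,z')+1$. The pair satisfies $\chi_{ii}$ on $K_0$ and $\chi_{ij}$ on $K_1$, and $i\neq j$. On $K'$, one conjunct of each $\chi$ is vacuous, as in Lemma~\ref{lem:wit2}. So (\ref{h2}) and (\ref{h3}) hold. Sentences (\ref{h1}) and (\ref{h4}) are immediate, and $r\nVdash p_r$.
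\end{proof}

It remains to treat the root. When there are many colours, a fixed schema must confuse two of them, and this lets us remove the twist. We use elementary amalgamation~\cite[Theorem~6.4.1]{Hod93} in the following form. If two possibly infinite tuples $\gamma,\gamma'$ have the same complete type in a classical structure $\mathfrak B$, then there are $\mathfrak B^*\succcurlyeq\mathfrak B$ and an elementary embedding $\eta\colon\mathfrak B\to\mathfrak B^*$ with $\eta\gamma'=\gamma$.

\begin{lemma}\label{lem:root}
Let the sentence $\theta$ be valid on $G\oplus\one$. For all sufficiently large $N$, every substitution instance of every $\theta^{(l)}$ holds at $r$ in $M_N^\top$.
\end{lemma}

\begin{proof}
Suppose not. Then, for infinitely many $N$, reinterpreting $M_N^\top$ and taking a power gives a thin model $M'_N$ in which $r\nVdash\theta$. We construct a sheaf over $G\oplus\one$ that refutes $\theta$, contrary to Lemma~\ref{lem:transfer}(2).

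\smallskip\noindent\emph{Step 1: Almost commuting maps.} Let $y_s\in\Z_2^N$ consist of $s$ ones followed by zeros. Let $g_s$ be the map from $b$ into $K'$ given by $\beta\mapsto\beta_{(y_s,0,0)}$. For $0\leq i<j\leq N$, the vector $(y_i,y_{j-i-1},1)$ has $j$ ones, so some coordinate permutation $\rho_{ij}$ sends it to $(y_j,0,0)$. Select maps $e^{ij}_{wu}\in E(w,u)$ as follows:
\begin{itemize}
\item from $a$ into $K\cup K'$, take $\alpha\mapsto\alpha_0$;
\item from $b$ into $K$, take $\beta\mapsto\beta_{(y_i,y_{j-i-1})}$, and from $b$ into $K'$, take $g_i$;
\item from $K_1$ to $K'_1$, take $\rho_{ij}f_1$, and for all other pairs from $K$ to $K'$, take $f_0$;
\item elsewhere, take the identity, the inclusion of $\{*\}$, or the constant map to $\infty$.
\end{itemize}
These maps commute, with one exception: the composite from $b$ through $K_1$ to $K'_1$ is $g_j$ rather than $g_i$. We use the same names for their coordinatewise versions in $M'_N$.

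For a subformula $\phi$ of $\theta$, let $R_{w,\phi}$ be the relation defined by forcing $\phi$ at $w$ in $M'_N$. If $\phi$ is $\psi\to\xi$, let $\lambda_{u,\phi}(\vec c)$ say that $R_{u,\psi}(\vec c)$ implies $R_{u,\xi}(\vec c)$. If $\phi$ is $\forall x\psi$, let it say that $R_{u,\psi}(\vec c,d)$ for all $d$ in the domain of $u$. These conditions are invariant under $E(u,u)$. By thinness, for all $i<j$,
\begin{equation}\label{eq:local}
R_{w,\phi}(\vec c)\quad\text{iff}\quad\lambda_{u,\phi}(e^{ij}_{wu}\vec c)\text{ for all }u\geq w.
\end{equation}

\smallskip\noindent\emph{Step 2: Two indistinguishable colours.} Regard these data as a classical many-sorted structure in a finite language independent of $N$. There is one sort for each of $r,a,b,K,K',\infty$, and a linearly ordered index sort $\{0,\dots,N\}$. The language has the relations $R_{w,\phi}$, and function symbols for $g_i$ and $e^{ij}_{wu}$, with the indices as arguments. The maps leaving $r$ or $a$, and the identities, need no indices. The following facts are first-order: the commutation laws of Step~1, including the exceptional one; the preservation of atoms; the equivalences (\ref{eq:local}); the clauses for the other connectives; and the failure of $R_{r,\theta}$.

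By compactness, the common theory of these structures has a countable model $\mathfrak A_0$ with infinitely many indices. Take $\mathfrak A_1\succcurlyeq\mathfrak A_0$ with more than $2^{\aleph_0}$ indices. Let $\mathfrak B$ be the $K'$-sort of $\mathfrak A_1$, equipped with the relations $R_{u,\phi}$ for $u\in K'_1$. For each index $i$ of $\mathfrak A_1$, define a tuple $\gamma_i$ in $\mathfrak B$, indexed by the elements of the $a$-sort and the $b$-sort of $\mathfrak A_0$. It lists the images of the former under the selected map into $K'$, and the images of the latter under $g_i$. These countable tuples have at most $2^{\aleph_0}$ complete types. So there are indices $i<j$ for which $\gamma_i$ and $\gamma_j$ have the same type. Choose $\mathfrak B^*\succcurlyeq\mathfrak B$ and an elementary embedding $\eta\colon\mathfrak B\to\mathfrak B^*$ with $\eta\gamma_j=\gamma_i$.

\smallskip\noindent\emph{Step 3: The sheaf.} Take the domains and the relations $R_{w,\phi}$ from $\mathfrak A_0$ at $r,a,b$, from $\mathfrak B^*$ on $K'_1$, and from $\mathfrak A_1$ elsewhere. Use identities within $K'_1$ and constant maps to $\infty$. From $K_1$ to $K'_1$, use $\eta e^{ij}_{wu}$. In all remaining cases use $e^{ij}_{wu}$, restricted where necessary.

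Only triangles passing through $K_1$ into $K'_1$ need to be checked. Those starting at $b$ commute because $\eta g_j=g_i$ on the new domain of $b$. Those starting at $a$ commute because $\eta$ fixes the image of the new domain of $a$. That image includes the image of the domain of $r$, so those starting at $r$ commute as well. Those starting in $K_1$ begin with an identity. Atoms are preserved, so we have a sheaf.

The relations $R_{w,\phi}$ satisfy the forcing clauses in this sheaf. For $\bot,\top,\land,\lor,\exists$ this follows from elementarity. Consider (\ref{eq:local}), which holds in $\mathfrak A_1$. Each $\lambda_{u,\phi}$ mentions only the domain and relations at $u$. Its truth value is therefore unchanged by restricting to $\mathfrak A_0$, by including $\mathfrak B$ in $\mathfrak B^*$, or by applying $\eta$. This proves the clause for $w\notin K'_1$. For $w\in K'_1$, the condition at $\infty$ is a fixed truth value, since that domain is a singleton. The clause is then a first-order statement about $\mathfrak B$, and so it holds in $\mathfrak B^*$.

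By induction, $R_{w,\phi}$ is the forcing relation of the sheaf. Hence $r\nVdash\theta$.
\end{proof}

\subsection{Classes Closed under Ordinal Sums}

\begin{theorem}[Block Schemata]\label{thm:block}
Let $\C$ be an admissible class whose finite members are closed under $\oplus$. Then no $\C$-logic is finitely block axiomatizable. In particular, this holds for the logic of frames of width at most $n$, for every $n\geq2$.
\end{theorem}

\begin{proof}
The frame $G$ embeds into $(\one\oplus A_2)\oplus(\one\oplus K)\oplus(\one\oplus K)$, so $G\in\C$. Suppose that a finite set $\Gamma$ block axiomatizes a $\C$-logic $\LL$. All formulae of $\LL$ are valid on the frames of $\C^\top$, including $G\oplus\one$. Choose $N$ large enough for Lemma~\ref{lem:root} to apply to each $\theta\in\Gamma$. All substitution instances of the sentences $\theta^{(l)}$ then hold at $r$ in $M_N^\top$. Every other point has a cover with a frame in $\C^\top$, by Lemma~\ref{lem:hamming} or, for $\infty$, trivially. So the instances hold there too. Thus $\LL$ holds throughout $M_N^\top$ by Lemma~\ref{lem:transfer}(4). But $M_N^\top$ refutes the positive sentence $\Psi_{1,2N+2}$, which belongs to $\LL$ by Lemma~\ref{lem:psi}.
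\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Our arguments depend on the requirement that the parameters of an axiom exist where the axiom is used. That requirement is absent from logics with an existence predicate~\cite{Sco79}. It is also absent from the semantics of Lyon, Shillito and Tiu~\cite{LST25}, where free variables range over the \emph{universe} $\bigcup_wD(w)$ of a Kripke model, and an atom is false at $w$ if one of its arguments lies outside $D(w)$. Under this convention, the usual argument for canonical frames shows that the propositional axiom captures bounded width.

\begin{proposition}\label{prop:outer}
Suppose that the root of a Kripke model forces every substitution instance of $\bw_n$, for all values of the parameters in the universe. Then some Kripke model of width at most $n$ has a root that forces the same sentences.
\end{proposition}

The proof is in Appendix~\ref{app}. Two classification problems remain. One concerns hereditary classes that are not closed under adding a greatest point, such as those that bound both height and width. The other concerns finite block axiomatizability for admissible classes that do not contain $G$, to which the models of Section~\ref{sec:block} do not apply. It would also be useful to have a transparent infinite axiomatization of width two.

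\appendix

\section{Transfer and Quotient Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
(1) We argue by induction on $\phi$, for all links of the bisimulation at once. Atoms are covered by the definition of a link, and $\bot,\top,\land,\lor$ are immediate. The case of $\exists$ uses the surjectivity of $f$. A failure of an implication or a universal formula on either side is witnessed by a map. Choose a matching map and a link $(v',w',f')$ with $f'g'=gf$. The induction hypothesis for this link transfers the failure to the other side. For $\forall$ we also use the surjectivity of $f'$.

(2) Given a sheaf with maps $e_{uw}$, put
$$
D'(w):=\{(u,d)\mid u\leq w,\ d\in D(u)\},\qquad f_w(u,d):=e_{uw}(d).
$$
These domains increase, each $f_w$ is onto $D(w)$, and $f_{w'}$ agrees with $e_{ww'}f_w$ on $D'(w)$. Pulling the relations back along the $f_w$ gives a Kripke model over $W$. The links $(w,w,f_w)$ form a bisimulation, so (1) applies.

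(3) Take the links $(v,\pi v,h)$ with $h\in E(\pi v,\pi v)$. From such a link, $e_{vv'}$ matches $e_{vv'}h^{-1}$ through the identity link. Conversely, for $g\in E(\pi v,u)$, the definition of a cover gives $gh=h'e_{vv'}$ with $\pi v'=u$. So $g$ matches $e_{vv'}$ through the link $(v',u,h')$. Now apply (1) and (2).

(4) Fix $w$. The finite sequences of composable maps starting at $w$ form a tree under extension. Sending a sequence to its endpoint, and using composites as maps, gives a cover at $w$. By (3), $\QH$ holds at $w$. The formulae that hold throughout $M$ are closed under generalization and, since domains are non-empty, under modus ponens.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Let $\mathrm{Th}(w)$ be the set of formulae, with parameters from the universe, that are forced at $w$. Order these sets by inclusion. Give $\mathrm{Th}(w)$ the atoms true at $w$ and the domain
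$$
\bigcup\{D(u)\mid\mathrm{Th}(u)\subseteq\mathrm{Th}(w)\}.
$$
This is a Kripke model whose root is the theory of the old root. If $d\in D(u)$, then $u$ forces all formulae $\forall x\phi(x)\to\phi(d)$ and $\phi(d)\to\exists x\phi(x)$. Hence these formulae belong to every theory whose new domain contains $d$.

By induction, each theory forces exactly its members. The formulae just mentioned handle the new domain elements. Witnesses for existential formulae, and counterexamples to implications and universal formulae, come from the original model, since $w\leq u$ implies $\mathrm{Th}(w)\subseteq\mathrm{Th}(u)$.

Finally, suppose that $\mathrm{Th}(w_0),\dots,\mathrm{Th}(w_n)$ are pairwise incomparable. Choose $\phi_{ij}\in\mathrm{Th}(w_i)\setminus\mathrm{Th}(w_j)$ for $i\neq j$, and substitute $\bigwedge_{j\neq i}\phi_{ij}$ for $p_i$ in $\bw_n$. The point $w_i$ refutes the $i$-th disjunct. The root therefore refutes this instance, a contradiction.
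\end{proof}

\end{document}
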